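\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,cite}
\usepackage[only,varoast,boxast]{stmaryrd}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bS}{\boldsymbol{S}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{A Short Proof of Multilevel Channel Polarization \\ for Modular Arithmetic Erasure Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
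\maketitle

\begin{abstract}
This paper gives a short proof of the multilevel polarization theorem of Sakai, Iwata, and Fujisaki for \emph{modular arithmetic erasure channels} (MAECs).
Such a channel reveals its input in $\Z/q\Z$ modulo a random divisor $D$ of $q$.
For each prime power $k$ dividing $q$, the probability $\theta_k$ that $k$ divides $D$ evolves under the polar transform like the capacity of a binary erasure channel.
All these probabilities are driven by the same increasing maps, so their limits preserve their initial order.
A union bound then proves polarization, and shows that the limiting proportion of synthetic channels revealing just the input modulo $d$ is the positive part of $\min_{k \mid d} \theta_k - \max_{k \nmid d} \theta_k$.
We also reprove the recursive formulas for MAECs and the correctness of the known algorithm for these proportions, so that no earlier result on MAECs is assumed.
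\end{abstract}

\section{Introduction}

The polar codes of Ar{\i}kan \cite{arikan} rest on a transform that turns two copies of a binary-input channel into a worse channel and a better one.
When it is iterated, almost all of the resulting synthetic channels become nearly noiseless or nearly useless, and the proportion of the former tends to the symmetric capacity.
The binary erasure channel (BEC) is the simplest instance, since its synthetic channels are again BECs.

Over an alphabet of composite size, the synthetic channels may also approach channels that reveal one part of the input and hide the rest \cite{park-barg, sahebi-pradhan, nasser-telatar}.
This is called \emph{multilevel channel polarization}, and the limiting proportions of the levels form its \emph{asymptotic distribution}.
In general the symmetric capacity does not determine this distribution, and Nasser \cite[Section~9.2.1]{nasser-thesis} asked for a method of calculating it.

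Sakai, Iwata, and Fujisaki \cite{sif} answered this question for modular arithmetic erasure channels (MAECs), building on \cite{si-itw, sif-isit}.
Their proof follows four partial sums of probabilities for each pair of primes and each pair of exponents.
It finds the limiting averages of these sums \cite[Lemmas~5--10]{sif}, assembles them by an induction over the rounds of an algorithm, and obtains polarization by a further induction along the support of the limit \cite[Appendices~L--N]{sif}.
The same authors later treated non-stationary sources over locally cyclic groups by lattice theory \cite{sif-infinite}, again describing the limit by an algorithm.

\subsection{Main Contributions}

Firstly, we replace the asymptotic analysis of \cite{sif} by two short lemmas and a union bound.
The polar transform acts on the random modulus of an MAEC by $\gcd$ and $\lcm$.
A prime power divides a $\gcd$ if and only if it divides both arguments, and it divides an $\lcm$ if and only if it divides at least one.
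Hence each prime power sees a BEC, and the partial sums for pairs of primes are not needed.
This gives almost sure convergence and a closed formula for the asymptotic distribution (Theorem~\ref{th:limit}).
The polarization theorem \cite[Theorem~4 and Corollary~3]{sif} follows at once (Corollary~\ref{cor:main}).

Secondly, we give short proofs of the two results that accompany it: the recursive formulas \cite[Theorem~1]{sif} and the correctness and running time of the algorithm \cite[Theorem~3]{sif}.
These are Theorems~\ref{th:recursion} and~\ref{th:algorithm} below.
All statements hold for every $q \ge 2$, every MAEC, and every unit $\gamma$ in the transform.
The only outside tools are the convergence theorem for bounded martingales, the bounded convergence theorem, and the data-processing inequality.

The ingredients have precedents.
The martingale argument for the BEC is Ar{\i}kan's \cite{arikan}.
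The idea of running all BECs along one sequence of signs is taken from Hassani, Alishahi, and Urbanke \cite[Section~II-A]{hau}.
When $q$ is a prime power, the reduction to BECs is \cite[Lemma~3]{sif}.
What we add is that this reduction, combined with that coupling, settles every $q$.
To our knowledge, the resulting formula has not been stated before.

\subsection{Paper Organization}

Section~\ref{sect:prelim} fixes the notation.
Section~\ref{sect:maec} recalls MAECs and their recursive formulas.
Section~\ref{sect:asymptotic} states the main result, gives the central argument in Sections~\ref{sect:bec} and~\ref{sect:limit}, and turns to computation in Section~\ref{sect:compute}.
Section~\ref{sect:conclusion} concludes the paper.
The appendices contain the remaining proofs.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Basic Notations for Divisors}

Fix an integer $q \ge 2$ and put $G \coloneqq \Z/q\Z$.
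All divisors are positive.
For $d \mid q$, let $\varphi_d : G \to \Z/d\Z$ be the reduction $x \mapsto x + d\Z$, whose kernel is $dG$.
Recall that
\begin{equation}
d_1 G + d_2 G = \gcd(d_1,d_2)\, G,
\qquad
d_1 G \cap d_2 G = \lcm(d_1,d_2)\, G
\label{eq:subgroups}
\end{equation}
for divisors $d_1, d_2$ of $q$.
Let $\K$ be the set of prime powers $p^j$, $j \ge 1$, that divide $q$.
A divisor of $q$ is determined by the members of $\K$ that divide it.
We write $\Omega \coloneqq |\K|$, and we let $\omega$ and $\tau$ be the numbers of prime divisors and of all divisors of $q$, respectively.
Finally, $|c|^+ \coloneqq \max\{c,0\}$, and logarithms are taken to any fixed base greater than one.

\subsection{Channels and the Polar Transform}

Let $W$ be a discrete memoryless channel with input alphabet $G$, and let $Y$ be its output for a uniform input $X$.
Its symmetric capacity is $I(W) \coloneqq I(X;Y)$.
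For $d \mid q$, the \emph{homomorphism channel} $W[\ker\varphi_d]$ takes a coset of $dG$ as input and sends a uniformly chosen element of that coset through $W$.
Thus
\begin{equation}
I(W[\ker\varphi_d]) = I(\varphi_d(X);Y),
\label{eq:hom}
\end{equation}
which equals $I(W)$ when $d = q$.

Fix a unit $\gamma$ of the ring $G$.
The polar transform of two channels $W_1$ and $W_2$ consists of the channels
\begin{align}
(W_1 \boxast W_2)(y_1,y_2 \mid u_1)
&\coloneqq \frac1q \sum_{u_2 \in G} W_1(y_1 \mid u_1 + \gamma u_2)\, W_2(y_2 \mid u_2),
\label{eq:minus} \\
(W_1 \varoast W_2)(y_1,y_2,u_1 \mid u_2)
&\coloneqq \frac1q\, W_1(y_1 \mid u_1 + \gamma u_2)\, W_2(y_2 \mid u_2).
\label{eq:plus}
\end{align}
Put $W^- \coloneqq W \boxast W$ and $W^+ \coloneqq W \varoast W$.
For $\bs = s_1 \cdots s_n \in \{-,+\}^n$, put $W^{\bs} \coloneqq (\cdots(W^{s_1})^{s_2}\cdots)^{s_n}$.

\subsection{Equivalence of Channels}
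\label{sect:equiv}

We write $W \equiv W'$ if each of the two channels can be obtained by passing the output of the other through a further channel.
By the data-processing inequality, equivalent channels give the same value in \eqref{eq:hom}.
Moreover, $W_1 \equiv W_1'$ and $W_2 \equiv W_2'$ imply $W_1 \boxast W_2 \equiv W_1' \boxast W_2'$ and $W_1 \varoast W_2 \equiv W_1' \varoast W_2'$.
Indeed, it suffices to process $y_1$ and $y_2$ separately and to leave $u_1$ unchanged.

\section{Modular Arithmetic Erasure Channels under the Polar Transform}
\label{sect:maec}

\begin{definition}[\cite{si-itw, sif}]
Let $\be = (\varepsilon_d)_{d \mid q}$ be a probability vector.
On input $x \in G$, the MAEC $V_{\be}$ draws a divisor $D$ with law $\be$, independently of $x$, and outputs the residue class $\varphi_D(x) = x + D\Z$.
\end{definition}

The modulus $D$ can be read off from the output.
For $q = 2$, this channel is the BEC with capacity $\varepsilon_2$ bits.

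\begin{proposition}
\label{prop:capacity}
For every $d \mid q$, we have $I(V_{\be}[\ker\varphi_d]) = \sum_{e \mid q} \varepsilon_e \log\gcd(d,e)$.
In particular, $I(V_{\be}) = \sum_{e \mid q} \varepsilon_e \log e$.
\end{proposition}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:capacity}]
The variable $\varphi_d(X)$ is uniform on $d$ points.
Given an output with modulus $e$, it is uniform on a coset of $\varphi_d(eG)$, which has $d/\gcd(d,e)$ points.
Subtract the conditional entropy from the entropy in \eqref{eq:hom}.
\end{IEEEproof}

Let $D$ and $D'$ be independent with laws $\be$ and $\be'$.
Denote by $\be \boxast \be'$ the law of $\gcd(D,D')$, and by $\be \varoast \be'$ the law of $\lcm(D,D')$.
Define $\be^{\bs} = (\varepsilon_d^{\bs})_{d \mid q}$ from these two operations in the same way as $W^{\bs}$.

\begin{theorem}[{\cite[Theorem~1 and Corollary~1]{sif}}]
\label{th:recursion}
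For all probability vectors $\be$ and $\be'$,
\begin{equation}
V_{\be} \boxast V_{\be'} \equiv V_{\be \boxast \be'},
\qquad
V_{\be} \varoast V_{\be'} \equiv V_{\be \varoast \be'}.
\label{eq:recursion}
\end{equation}
Consequently, $V_{\be}^{\bs} \equiv V_{\be^{\bs}}$ for every finite sequence $\bs$ of signs.
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:recursion}]
See Appendix~\ref{app:recursion}.
\end{IEEEproof}

\section{Asymptotic Distribution in Closed Form}
\label{sect:asymptotic}

Fix a probability vector $\be$.
For $k \in \K$, let
\begin{equation}
\theta_k \coloneqq \sum_{d \mid q \,:\, k \mid d} \varepsilon_d
\end{equation}
be the probability that $k$ divides the modulus, and define $\theta_k^{\bs}$ from $\be^{\bs}$ in the same way.
For $d \mid q$, put
\begin{equation}
a_d \coloneqq \min_{k \in \K \,:\, k \mid d} \theta_k,
\qquad
b_d \coloneqq \max_{k \in \K \,:\, k \nmid d} \theta_k,
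\qquad
\mu_d^{(\infty)} \coloneqq |a_d - b_d|^+,
\label{eq:formula}
\end{equation}
with the conventions $a_1 = 1$ and $b_q = 0$.
The following statement identifies $(\mu_d^{(\infty)})_{d \mid q}$ as the asymptotic distribution.
It is \cite[Theorem~4 and Corollary~3]{sif}, with the limit made explicit.

\begin{corollary}
\label{cor:main}
Let $d \mid q$.
As $n \to \infty$, the average $\mu_d^{(n)} \coloneqq 2^{-n} \sum_{\bs \in \{-,+\}^n} \varepsilon_d^{\bs}$ tends to $\mu_d^{(\infty)}$.
For every $0 < \delta < 1$,
\begin{align}
2^{-n} \big|\{ \bs \in \{-,+\}^n : \delta \le \varepsilon_d^{\bs} \le 1-\delta \}\big| &\to 0,
\label{eq:middle} \\
2^{-n} \big|\{ \bs \in \{-,+\}^n : \varepsilon_d^{\bs} > 1-\delta \}\big| &\to \mu_d^{(\infty)}.
\label{eq:top}
\end{align}
For every $0 < \delta < \log(q/(q-1))$,
\begin{equation}
2^{-n} \left|\left\{ \bs \in \{-,+\}^n :
\begin{array}{l}
|I(V_{\be}^{\bs}) - \log d| < \delta, \\[2pt]
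|I(V_{\be}^{\bs}[\ker\varphi_d]) - \log d| < \delta
\end{array}
\right\}\right| \to \mu_d^{(\infty)}.
\label{eq:channels}
\end{equation}
\end{corollary}

Appendix~\ref{app:main} deduces Corollary~\ref{cor:main} from Theorem~\ref{th:limit} of Section~\ref{sect:limit}.
From now on, $S_1, S_2, \dots$ are independent uniform signs and $\bS_n \coloneqq S_1 \cdots S_n$.
Proportions of $\{-,+\}^n$ are then probabilities for $\bS_n$.

\subsection{One Binary Erasure Channel for Each Prime Power}
\label{sect:bec}

The capacity of a BEC, in bits, is transformed by the maps
\begin{equation}
f_-(x) \coloneqq x^2,
\qquad
f_+(x) \coloneqq 1 - (1-x)^2 .
\end{equation}
Both are increasing on $[0,1]$ and fix $0$ and $1$.
Write $f_{\bs} \coloneqq f_{s_n} \circ \cdots \circ f_{s_1}$.

\begin{lemma}
\label{lem:prime}
For every $k \in \K$ and every $\bs$, we have $\theta_k^{\bs} = f_{\bs}(\theta_k)$.
\end{lemma}

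\begin{IEEEproof}[Proof of Lemma~\ref{lem:prime}]
Let $D$ and $D'$ be independent with law $\be^{\bs}$.
The number $k$ divides $\gcd(D,D')$ if and only if it divides both $D$ and $D'$, so $\theta_k^{\bs-} = f_-(\theta_k^{\bs})$.
Since $k$ is a prime power, it divides $\lcm(D,D')$ if and only if it divides at least one of them, so $\theta_k^{\bs+} = f_+(\theta_k^{\bs})$.
Induct on the length of $\bs$.
\end{IEEEproof}

For $x \in [0,1]$, let $E_x$ be the event that $f_{\bS_n}(x) \to 1$.
Note that $E_0$ is empty and $E_1$ is the whole space.

\begin{lemma}[cf.\ \cite{arikan, hau}]
\label{lem:nested}
For each $x \in [0,1]$, we have $f_{\bS_n}(x) \to \one_{E_x}$ almost surely, and $\PP(E_x) = x$.
Moreover, $E_x \subset E_y$ whenever $x \le y$.
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:nested}]
Put $Z_n \coloneqq f_{\bS_n}(x)$.
Then $Z_{n+1} = Z_n \pm Z_n(1-Z_n)$, where the sign is $S_{n+1}$.
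Thus $(Z_n)$ is a bounded martingale, and it converges almost surely.
Its increments then tend to zero, so the limit lies in $\{0,1\}$ and equals $\one_{E_x}$.
Bounded convergence gives $\PP(E_x) = \lim_n \EE Z_n = x$.
The inclusion holds because every $f_{\bs}$ is increasing and bounded by $1$.
\end{IEEEproof}

\subsection{The Limiting Modulus}
\label{sect:limit}

\begin{theorem}
\label{th:limit}
There is a random divisor $D_\infty$ of $q$ such that, for every $d \mid q$,
\begin{equation}
\varepsilon_d^{\bS_n} \to \one\{D_\infty = d\} \quad \text{almost surely},
\qquad
\PP\{D_\infty = d\} = |a_d - b_d|^+ .
\end{equation}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:limit}]
For each prime $p \mid q$, we have $\theta_p \ge \theta_{p^2} \ge \cdots$, and hence $E_{\theta_p} \supset E_{\theta_{p^2}} \supset \cdots$.
We may therefore define a divisor $D_\infty$ of $q$ by
\begin{equation}
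k \mid D_\infty \iff E_{\theta_k} \text{ occurs}
\qquad (k \in \K).
\label{eq:Dinfty}
\end{equation}
Since the events $E_x$ are nested,
\begin{equation}
\{D_\infty = d\}
= \bigg( \bigcap_{k \in \K : k \mid d} E_{\theta_k} \bigg) \setminus \bigg( \bigcup_{k \in \K : k \nmid d} E_{\theta_k} \bigg)
= E_{a_d} \setminus E_{b_d},
\end{equation}
and by Lemma~\ref{lem:nested} this event has probability $|a_d - b_d|^+$.

A divisor of $q$ other than $d$ disagrees with $d$ about divisibility by some $k \in \K$.
The union bound under the law $\be^{\bs}$ thus gives
\begin{equation}
1 - \varepsilon_d^{\bs}
\le \sum_{k \in \K : k \mid d} (1 - \theta_k^{\bs}) + \sum_{k \in \K : k \nmid d} \theta_k^{\bs}
\end{equation}
for all $d$ and $\bs$.
Take $d = D_\infty$ and $\bs = \bS_n$.
By Lemma~\ref{lem:prime} and \eqref{eq:Dinfty}, the bound becomes
\begin{equation}
1 - \varepsilon_{D_\infty}^{\bS_n}
\le \sum_{k \in \K} \big| f_{\bS_n}(\theta_k) - \one_{E_{\theta_k}} \big| .
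\label{eq:union}
\end{equation}
This finite sum tends to zero almost surely by Lemma~\ref{lem:nested}.
Hence the coordinate $D_\infty$ of the probability vector $\be^{\bS_n}$ tends to one, and all its other coordinates tend to zero.
\end{IEEEproof}

\begin{remark}
The exponent of each prime has the same law in $D_\infty$ as in the initial modulus.
Polarization only changes the dependence among these exponents, which in the limit is the classical comonotone coupling.
Traces of this are visible in \cite{sif}.
The sums conserved on average in \cite[Lemma~8]{sif} are the $\theta_k^{\bs}$ and their complements, and the inequality preserved in \cite[Lemma~7]{sif} is the order between two of the $\theta_k^{\bs}$.
\end{remark}

\subsection{Calculating the Asymptotic Distribution}
\label{sect:compute}

Formula \eqref{eq:formula} can be evaluated by sorting.
List $\K$ as $k_1, \dots, k_\Omega$ so that $\theta_{k_1} \ge \cdots \ge \theta_{k_\Omega}$, breaking ties in favor of the smaller prime power.
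Put $d_0 \coloneqq 1$ and $d_h \coloneqq \lcm(k_1, \dots, k_h)$, and adopt the conventions $\theta_{k_0} = 1$ and $\theta_{k_{\Omega+1}} = 0$.

\begin{corollary}
\label{cor:sort}
For $0 \le h \le \Omega$, we have $\mu_{d_h}^{(\infty)} = \theta_{k_h} - \theta_{k_{h+1}}$.
All divisors outside the chain $d_0 \mid d_1 \mid \cdots \mid d_\Omega$ have mass zero.
\end{corollary}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:sort}]
The powers of any one prime are listed in increasing order, so the members of $\K$ dividing $d_h$ are exactly $k_1, \dots, k_h$.
Hence $a_{d_h} = \theta_{k_h}$ and $b_{d_h} = \theta_{k_{h+1}}$.
The resulting masses already sum to one.
\end{IEEEproof}

\begin{example}
If $q$ is a prime power, then $\mu_d^{(\infty)} = \varepsilon_d$ for all $d \mid q$, which is \cite[Theorem~2]{sif}.
If $q = 6$, then $\theta_2 = \varepsilon_2 + \varepsilon_6$ and $\theta_3 = \varepsilon_3 + \varepsilon_6$, so that $\mu_2^{(\infty)} = |\varepsilon_2 - \varepsilon_3|^+$ and $\mu_3^{(\infty)} = |\varepsilon_3 - \varepsilon_2|^+$.
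\end{example}

\begin{example}
Let $q = 4500$, and give the $j$-th smallest divisor the mass $((j-1) \bmod 10)/150$, as in \cite[Example~8]{sif}.
Corollary~\ref{cor:sort} yields the following table, whose last row agrees with \cite[Table~I]{sif}.
\begin{center}
\begin{tabular}{lrrrrrrrr}
\toprule
$h$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 \\
\midrule
$k_h$ & -- & 5 & 3 & 2 & 25 & 9 & 4 & 125 \\
$150\,\theta_{k_h}$ & 150 & 121 & 111 & 100 & 73 & 51 & 50 & 36 \\
$d_h$ & 1 & 5 & 15 & 30 & 150 & 450 & 900 & 4500 \\
$150\,\mu_{d_h}^{(\infty)}$ & 29 & 10 & 11 & 27 & 22 & 1 & 14 & 36 \\
\bottomrule
\end{tabular}
\end{center}
\end{example}

The algorithm of \cite{sif} performs this sorting implicitly.
To state it, write $q = p_1^{r_1} \cdots p_m^{r_m}$ with distinct primes $p_i$ and $m = \max\{2,\omega\}$, allowing $r_2 = 0$ when $q$ is a prime power.
Let $D$ have law $\be$.
For the current divisor $d = p_1^{t_1} \cdots p_m^{t_m}$, let $A_i$ be the event that $p_i^{t_i+1}$ divides $D$, and put
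\begin{equation}
\lambda_{ij} \coloneqq \PP(A_i \setminus A_j),
\qquad
\rho_{ij} \coloneqq \PP(A_j \setminus A_i),
\qquad
\beta_{ij} \coloneqq 1 - \PP(A_i \cup A_j).
\end{equation}
In this notation, \cite[Algorithm~1]{sif} is Algorithm~\ref{alg:sif} below.\footnote{Line~13 of \cite[Algorithm~1]{sif} prints $\lambda$ twice inside the minimum. We use $\min\{\lambda,\rho\}$, as does the proof in \cite[Appendix~L]{sif}.}

\begin{algorithm}[ht]
\DontPrintSemicolon
$(\mu_e)_{e \mid q} \gets (0,\dots,0)$, \ $\xi \gets 0$, \ $d \gets 1$\;
\While{$\xi < 1$}{
  $i \gets 1$\;
  \For{$j = 2, \dots, m$}{
    $l \gets i$\;
    \lIf{$\lambda_{ij} \le \rho_{ij}$}{$i \gets j$}
  }
  $\mu_d \gets \beta_{lm} + \min\{\lambda_{lm}, \rho_{lm}\} - \xi$\;
  $\xi \gets \xi + \mu_d$, \ $d \gets d\,p_i$\;
}
\Return{$(\mu_e)_{e \mid q}$}\;
\caption{The algorithm of Sakai, Iwata, and Fujisaki}
\label{alg:sif}
\end{algorithm}

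\begin{theorem}[{cf.\ \cite[Theorem~3]{sif}}]
\label{th:algorithm}
Algorithm~\ref{alg:sif} returns $(\mu_d^{(\infty)})_{d \mid q}$ in $O(\omega\Omega\tau)$ arithmetic operations.
If the $\theta_k$ are tabulated first, the whole calculation can be done in $O(\omega\tau)$ operations.
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:algorithm}]
See Appendix~\ref{app:algorithm}.
\end{IEEEproof}

\section{Concluding Remarks}
\label{sect:conclusion}

We have shown that the polarization of an MAEC is governed by finitely many BECs, one for each prime power dividing $q$, all driven by the same signs.
The asymptotic distribution consists of the gaps between their sorted capacities.

The argument relies on the cyclic structure of $G$ through Lemma~\ref{lem:prime}.
For $k \in \K$, the subgroup $kG$ contains an intersection of two subgroups only if it contains one of them.
The analogous property fails in $(\Z/2\Z)^2$, where each of the three lines contains the intersection of the other two.
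We therefore make no claim about non-cyclic groups, or about Nasser's question for general channels.

\appendices

\section{Proof of Theorem~\ref{th:recursion}}
\label{app:recursion}

That the transform acts by sums and intersections of subgroups is the viewpoint of \cite{sif-infinite}; see also \cite[Section~VIII]{nasser-telatar}.
We use it to treat both channels in \eqref{eq:recursion} at once.

Each synthetic channel reveals the pair $\sigma = (D,D')$ of moduli, which is independent of its input $x$.
Condition on $\sigma = (d_1,d_2)$.
By \eqref{eq:minus} and \eqref{eq:plus}, the output is $\psi_\sigma(x,U)$, where $U$ is uniform on $G$ and independent of $(x,\sigma)$, and
\begin{equation}
\psi_\sigma(x,u) \coloneqq
\begin{cases}
\big( \varphi_{d_1}(x + \gamma u),\, \varphi_{d_2}(u) \big) & \text{for } \boxast, \\[2pt]
\big( \varphi_{d_1}(u + \gamma x),\, \varphi_{d_2}(x),\, u \big) & \text{for } \varoast.
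\end{cases}
\end{equation}
Since $\psi_\sigma$ is a group homomorphism on $G^2$, the output is uniform on the coset $\psi_\sigma(x,0) + \psi_\sigma(\{0\} \times G)$.
Two inputs give the same coset if their difference lies in
\begin{equation}
N_\sigma \coloneqq \{ x \in G : \psi_\sigma(x,u) = 0 \text{ for some } u \in G \},
\end{equation}
and they give disjoint cosets otherwise.
As $\gamma$ is a unit, $N_\sigma = d_1G + d_2G$ for $\boxast$, and $N_\sigma = d_1G \cap d_2G$ for $\varoast$.
By \eqref{eq:subgroups}, we have $N_\sigma = e(\sigma)G$, where $e(\sigma)$ is $\gcd(d_1,d_2)$ or $\lcm(d_1,d_2)$, respectively.

The output therefore determines $\varphi_{e(\sigma)}(x)$, which is an output of the MAEC whose modulus has the law of $e(\sigma)$.
Conversely, suppose that this MAEC outputs $\varphi_e(x)$.
Draw $\sigma$ from its conditional law given $e(\sigma) = e$, choose any $x' \in G$ with $\varphi_e(x') = \varphi_e(x)$, and output $\psi_\sigma(x',U)$ with a fresh uniform $U$.
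Since $x - x' \in N_\sigma$, this reproduces the output law of the synthetic channel on input $x$.
This proves \eqref{eq:recursion}.
The last assertion follows by induction, because the transform preserves equivalence (Section~\ref{sect:equiv}).
\hfill\IEEEQED

\section{Proof of Corollary~\ref{cor:main}}
\label{app:main}

By Theorem~\ref{th:limit}, both $\varepsilon_d^{\bS_n}$ and $\one\{\varepsilon_d^{\bS_n} > 1-\delta\}$ tend almost surely to $\one\{D_\infty = d\}$, while $\one\{\delta \le \varepsilon_d^{\bS_n} \le 1-\delta\}$ tends to zero.
Taking expectations and using bounded convergence gives $\mu_d^{(n)} \to \mu_d^{(\infty)}$, \eqref{eq:top}, and \eqref{eq:middle}.

By Theorem~\ref{th:recursion}, Proposition~\ref{prop:capacity}, and Theorem~\ref{th:limit}, almost surely
\begin{equation}
I(V_{\be}^{\bS_n}) \to \log D_\infty,
\qquad
I(V_{\be}^{\bS_n}[\ker\varphi_d]) \to \log\gcd(d,D_\infty).
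\end{equation}
If $D_\infty = d$, both limits equal $\log d$, so both inequalities in \eqref{eq:channels} eventually hold.
Otherwise $D_\infty$ and $d$ are distinct integers in $[1,q]$.
Then $|\log D_\infty - \log d| \ge \log(q/(q-1)) > \delta$, so the first inequality eventually fails.
The indicator of the event in \eqref{eq:channels} thus tends almost surely to $\one\{D_\infty = d\}$, and bounded convergence proves \eqref{eq:channels}.
\hfill\IEEEQED

\section{Proof of Theorem~\ref{th:algorithm}}
\label{app:algorithm}

Consider a round of the while loop that starts with $d \mid q$.
We have $\max_i \PP(A_i) = b_d$, because $\theta_{p^j}$ is nonincreasing in $j$ and $\PP(A_i) = 0$ when $t_i = r_i$.
Furthermore,
\begin{equation}
\lambda_{ij} - \rho_{ij} = \PP(A_i) - \PP(A_j),
\qquad
\beta_{ij} + \min\{\lambda_{ij},\rho_{ij}\} = 1 - \max\{\PP(A_i),\PP(A_j)\}.
\label{eq:identities}
\end{equation}
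By the first identity, the for loop is a search for a maximum, and it ends with $\PP(A_i) = b_d$ and $i \in \{l,m\}$.
By the second, the round stores $\mu_d = 1 - b_d - \xi$ and then sets $\xi = 1 - b_d$.

We claim that every round starts with $d \mid q$ and $1 - \xi = a_d \ge b_d$.
This holds in the first round, since $a_1 = 1$.
Suppose that it holds in some round.
If $b_d = 0$, the algorithm stops after that round.
Otherwise $\PP(A_i) = b_d > 0$, so $p_i^{t_i+1} \in \K$ and $d' \coloneqq d\,p_i$ divides $q$.
This prime power is the only member of $\K$ that divides $d'$ but not $d$.
Hence $a_{d'} = \min\{a_d,b_d\} = b_d \ge b_{d'}$, which proves the claim for the next round.

Each round therefore stores $a_d - b_d = \mu_d^{(\infty)}$.
There are at most $\Omega + 1$ rounds, as each one multiplies $d$ by a prime.
At termination the stored values sum to $\xi = 1$, so $\mu_e^{(\infty)} = 0$ for every divisor $e$ that was not visited.
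The output is thus correct.

A round evaluates $O(m)$ sums of at most $\tau$ terms, which gives $O(\omega\Omega\tau)$ operations in total.
Alternatively, one pass over the divisors for each prime gives the law of its exponent in $D$, and tail sums then give all the $\theta_k$, in $O(\omega\tau)$ operations.
By \eqref{eq:identities}, a round then costs $O(m)$ operations, and there are at most $\Omega + 1 \le \tau$ rounds.
\hfill\IEEEQED

\end{document}
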